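\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\begin{document}

\begin{center}
{\bf Herd behavior on arbitrary networks:\\
sharp bounds on aggregate fluctuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cont and Bouchaud derived a truncated power law and a kurtosis formula for
returns in a large market where all pairs of agents are equally likely to
communicate. We prove that their law is extremal. On every finite network with
independent links, the kurtosis, the even moments and, up to a constant, the
tail of returns are bounded by those of an explicit Cont--Bouchaud law with the
same variance. Conversely, in homogeneous markets with a given order flow, a
bound on the moment of order $3/2$ forces an exponential tail. The method gives
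two optimal inequalities for percolation on transitive graphs. Below the
critical point, the cluster size is smaller in convex order than the size of a
Poisson branching process with the same mean. At and above the critical point,
it is stochastically larger than the size of a Poisson branching process with
parameter $\beta/\beta_c$. The second inequality gives the bound
$(1+o(1))\sqrt{2/(\pi k)}$ on the critical tail, and doubles the slope of the
mean-field bound of Duminil-Copin and Tassion.
\end{abstract}

Imitation among traders can turn many small orders into a large price change.
Cont and Bouchaud \cite{cb} made this idea quantitative by linking agents at
random and letting each connected group trade as one. They found that returns
follow an exponentially truncated power law with exponent $3/2$, and they
expressed the kurtosis in terms of the order flow and the strength of
imitation.

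Their calculation assumes that all links are equally likely and that the market
is infinitely large. Real communication networks have neighborhoods, hubs and
short cycles, and they are rarely observed. Which of these conclusions survive
when the network is unknown? Can some other network produce more risk at the
same volatility? Can it produce a power law with a larger exponent?

We answer these questions for networks with independent links. The formulas of
\cite{cb} become sharp upper bounds, valid for every network and every number of
agents, and $3/2$ is the largest exponent that homogeneous networks can sustain
at a fixed order flow. Groups of agents are percolation clusters, so the same
argument gives optimal forms of several classical inequalities of percolation
theory.

Section 1 recalls the law found by Cont and Bouchaud. Section 2 reviews earlier
work on other networks. Section 3 defines the general market and explains the
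method. Section 4 states the results, and Section 5 discusses their
interpretation and limits. Complete proofs are given in the appendices.

\section{The heavy-tailed law of the random graph market}

In \cite{cb}, each pair among $N$ agents is linked with probability $c/N$, where
$c<1$. Each group buys with probability $a$, sells with probability $a$, and is
otherwise inactive. The order flow $N_{order}=2aN$ stays fixed as $N\to\infty$.

In this limit, the size of a given agent's group is the total progeny $B_c$ of a
branching process with one ancestor and Poisson$(c)$ offspring \cite{er}. It has
the Borel distribution
\begin{equation}\label{borel}
\Pb(B_c=k)=e^{-ck}\frac{(ck)^{k-1}}{k!},\qquad k\ge1 .
\end{equation}
For $c<1$ one has $\E B_c=1/(1-c)$ and $\E B_c^3=(1+2c)/(1-c)^5$. For $c>1$,
Eq.~(\ref{borel}) still holds and the missing mass sits at infinity. Stirling's
bounds give, for $c>0$,
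\begin{equation}\label{stirling}
\frac{e^{-Ik}}{c\,e\,k^{3/2}}\le \Pb(B_c=k)\le
\frac{e^{-Ik}}{c\sqrt{2\pi}\,k^{3/2}},\qquad I=I(c)=c-1-\ln c .
\end{equation}

The limiting excess demand is the symmetric compound Poisson variable
$Z_{c,\nu}$ defined by
\begin{equation}\label{Z}
\E e^{itZ_{c,\nu}}=\exp\Big(-\nu\,\E\,\frac{1-\cos tB_c}{B_c}\Big),
\end{equation}
with $\nu=N_{order}$. We call its distribution the {\it Cont--Bouchaud law}. Its
variance is $\nu/(1-c)$ and its excess kurtosis is
\begin{equation}\label{kZ}
\kappa(Z_{c,\nu})=\frac{\E B_c^3}{\nu(\E B_c)^2}=\frac{1+2c}{\nu(1-c)^3}.
\end{equation}
The formula in \cite{cb} has a further factor $(1-c/2)A(c)$ in the denominator,
where $A(c)$ normalizes the weights $\Pb(B_c=k)/k$. This factor equals one,
since $\E(1/B_c)=1-c/2$.

\section{Herd behavior on other networks}

The model has been simulated on lattices \cite{penna} and on hierarchical graphs
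\cite{paluch}. Other variants let the connectivity vary \cite{sornette}, or let
groups merge and break up \cite{ez}; a dynamics of the latter kind was analyzed
rigorously by R\'ath and T\'oth \cite{rt}. One motivation for such variants is
that measured tail exponents are close to $3$ \cite{cubic}. In probability
theory, giving independent values to percolation clusters is known as the divide
and color model \cite{haggstrom}, for which Garet \cite{garet} proved limit
theorems on $\mathbb Z^d$.

The closest results that hold for general networks concern the size $|C|$ of one
cluster. Consider an {\it infinite transitive network}: a countably infinite set
with symmetric weights $J_{ij}\ge0$, invariant under a transitive group of
permutations, with $\sum_jJ_{ij}<\infty$. Links are present independently with
probabilities $1-e^{-\beta J_{ij}}$. Put $\chi=\E|C|$, $\theta=\Pb(|C|=\infty)$
and $\beta_c=\inf\{\beta:\theta>0\}$. Then $\beta_c>0$, and we assume
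$\beta_c<\infty$. Three classical bounds correspond to the three regimes.

For $\beta<\beta_c$, the mean $\chi$ is finite \cite{menshikov,ab,dct}. The
tree-graph inequalities of Aizenman and Newman \cite{an} give
$\E|C|^m\le(2m-3)!!\,\chi^{2m-1}$, and an exponential tail with rate
$1/(2\chi^2)$. These moment bounds agree with the Borel moments to leading order
in $\chi$.

For $\beta=\beta_c$, Aizenman and Barsky \cite{ab} showed that
$1-\E e^{-h|C|}\ge {\rm const}\,\sqrt h$ for small $h$. This says that
$\Pb(|C|>k)$ is at least of order $k^{-1/2}$ on average over $k$. It does not by
itself give such a bound for every $k$.

For $\beta>\beta_c$, one has the mean-field bound \cite{cc,dct}. In the form
given by Duminil-Copin and Tassion \cite{dct}, it reads
\begin{equation}\label{dct}
\theta\ge\frac{\beta-\beta_c}{\beta},\qquad\mbox{and}\qquad
\theta\ge\frac{p-p_c}{p(1-p_c)}
\end{equation}
when all edges of a transitive graph have the same probability $p$. Vanneuville
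\cite{van} obtained $\theta\ge(p-p_c)/p$ by a stochastic comparison.

Theorems 1 and 3 below strengthen all three bounds. To our knowledge, neither
comparison was known before.

\section{Aggregation of demands on a network}

A {\it network} is a finite or countable set $V$ of agents in which each pair
$\{i,j\}$ is linked independently, with an arbitrary probability $p_{ij}$. Let
$C_i$ be the group (connected component) of agent $i$, and let
$\chi_i=\E|C_i|$. Fix a finite number $\chi\ge\sup_i\chi_i$ and define the
{\it effective coordination number}
\begin{equation}\label{c}
c=1-1/\chi ,
\end{equation}
so that $\E B_c=\chi$. Note that $c<1$ even if agents have many neighbors.

A {\it market} is a network of $N<\infty$ agents together with a number
$0<a\le1/2$. Given the links, the groups $\alpha$ take independent decisions
$\phi_\alpha=+1,-1,0$ with probabilities $a,a,1-2a$. If $W_\alpha$ is the size of
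group $\alpha$, the excess demand is
$$
D=\sum_\alpha\phi_\alpha W_\alpha .
$$
As in \cite{cb}, the return is a fixed multiple of $D$. The variance of $D$ and
the {\it effective order flow} are
\begin{equation}\label{nu}
\sigma^2=2a\sum_i\chi_i,\qquad \nu=\sigma^2/\chi\le N_{order}=2aN .
\end{equation}
With these definitions, $Z_{c,\nu}$ has exactly the variance of $D$.

We call the network {\it homogeneous} if all the $\chi_i$ are equal, as on any
transitive graph. Unless stated otherwise, $\chi$ is then their common value, and
$\nu=N_{order}$.

The usual comparison with a branching process counts the agents waiting to be
explored, as in the martingale argument of Nachmias and Peres \cite{np}. It loses
accuracy when neighborhoods overlap. We follow instead the {\it expected number
of group members still to be found}, measured in units of $\chi$. This quantity
accounts for all overlaps, and the two outcomes of a single link differ by at
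most one unit in their effect on the expected group size. A Poisson branching
process is the case in which this difference is always as large as possible, and
this makes it extremal.

Some ingredients come from earlier work. Links are revealed one at a time in
\cite{van}, and the largest mean cluster size in a finite subgraph is used in
\cite{dct}. For sums of independent variables, comparisons with compound Poisson
laws through functions with convex second derivative are due to Utev \cite{utev};
see also \cite{pinelis}. Here the group sizes are dependent and their
distribution is unknown.

\section{Presentation of the results}

We begin with the size of a single group.

\begin{theorem}
In every network with $\sup_i\chi_i\le\chi<\infty$, for every agent $i$ and every
convex function $f$ on $\{0,1,2,\dots\}$ with $f(0)=0$,
\begin{equation}\label{convex}
\E f(|C_i|)\le\frac{\chi_i}{\chi}\,\E f(B_c).
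\end{equation}
In particular, in a homogeneous network $|C_i|$ is smaller in convex order than
the Borel variable with the same mean.
\end{theorem}

The proof is in Appendices 1 and 2. Convex powers give the tree-graph bounds with
their exact lower-order terms, such as $\E|C_i|^3\le3\chi^5-2\chi^4$. Exponentials
give the optimal decay rate
$$
I(c)=\frac1{2\chi^2}+\frac1{3\chi^3}+\frac1{4\chi^4}+\cdots
$$
Concave functions give {\it lower} bounds, which will be used in Theorem 4.

The comparison extends from one group to the whole market.

\begin{theorem}
In every market, with $c$ and $\nu$ given by Eqs.~(\ref{c}) and (\ref{nu}),
\begin{equation}\label{main}
\E F(D)\le \E F(Z_{c,\nu})
\end{equation}
for every $C^2$ function $F$ of polynomial growth whose second derivative is
convex. In particular,
\begin{equation}\label{kurt}
\kappa(D)\le\frac{1+2c}{\nu(1-c)^3}.
\end{equation}
If $c>0$, there is a constant $K(c,\nu)$, increasing in $\nu$ and independent of
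the network and of $N$, such that for all integers $x\ge1$
\begin{equation}\label{tail}
\Pb(|D|\ge x)\le K(c,\nu)\,x^{-5/2}e^{-I(c)x}.
\end{equation}
Moreover, for all real $t$,
\begin{equation}\label{stab}
\big|\E e^{itD}-\E e^{itZ_{c,\nu}}\big|\le
\frac{\sigma^4t^4}{24}\,\big(\kappa(Z_{c,\nu})-\kappa(D)\big).
\end{equation}
\end{theorem}

The proof is in Appendix 4. The market of \cite{cb} attains (\ref{convex}),
(\ref{main}) and (\ref{kurt}) as $N\to\infty$, and attains (\ref{tail}) up to the
constant. By (\ref{stab}), any sequence of markets that approaches the kurtosis
bound, at given $c$ and $\nu$, converges to the Cont--Bouchaud law.

We turn to lower bounds. Given a network and $r\ge1$, let $\Pb_r$ refer to the
network with link probabilities $1-(1-p_{ij})^r$. Thus $\Pb_1=\Pb$, and $r$
multiplies the intensity of communication.

\begin{theorem}
(a) In a finite network, let $\chi=\max_j\chi_j$, computed under $\Pb_1$, and let
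agent $i$ attain the maximum. For all $r\ge1$ and all integers $k\ge1$,
\begin{equation}\label{finite}
\Pb_r(|C_i|>k)\ge\Pb(B_r>k)-\frac r\chi\,\E\min(B_r,k).
\end{equation}

(b) In an infinite transitive network, for all $\beta\ge\beta_c$ and all
integers $k\ge1$,
\begin{equation}\label{dom}
\Pb(|C|>k)\ge\Pb(B_{\beta/\beta_c}>k).
\end{equation}
Hence, for $r=\beta/\beta_c>1$, $\theta$ is at least the positive root $\theta_r$
of $1-\theta_r=e^{-r\theta_r}$.

(c) On an infinite, locally finite, transitive graph whose edges all have
probability $p\in(p_c,1)$, one has $\theta\ge1-q$, where $q$ is the root in
$(0,1)$ of
\begin{equation}\label{q}
q^{p_c}=1-p+pq .
\end{equation}
\end{theorem}

The proof is in Appendix 3. For each $k$ and each ratio $\beta/\beta_c$, the
right-hand side of (\ref{dom}) is the exact infimum over transitive networks, and
the same is true of $\theta_r$. At the critical point, (\ref{dom}) gives
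$$
\Pb(|C|>k)\ge\Pb(B_1>k)\sim\sqrt{\frac{2}{\pi k}},
$$
which is the bound of Aizenman and Barsky for each $k$, with the best universal
constant. Part (a) with $r=1$ gives the same asymptotic bound in any finite
homogeneous network, in the range $1\ll k\ll\chi$. The bounds on $\theta$ in (b)
and (c) are strictly larger than the corresponding bounds in (\ref{dct}), by a
factor that tends to $2$ at the critical point.

The last result shows that large groups must show up in returns.

\begin{theorem}
In every homogeneous market,
\begin{equation}\label{moment}
\E|D|^{3/2}\ge\frac{N_{order}}4\Big(\frac2e\ln\chi-\sqrt{N_{order}}\Big).
\end{equation}
Consequently, for any family of homogeneous markets with the same order flow,
either $\E|D|^{3/2}$ is unbounded, or there are constants $K,b>0$ such that
$\Pb(|D|\ge x)\le Ke^{-bx}$ for all $x>0$ and all markets in the family.
\end{theorem}

The proof is in Appendix 4.

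\section{Discussion}

The market of Cont and Bouchaud is a worst case. Among homogeneous markets with a
given variance and order flow, none has larger kurtosis or larger even moments
than their law. Eliminating $c$ from (\ref{kurt}) gives
$$
\kappa(D)\le\frac{\sigma^4\,(3\sigma^2-2N_{order})}{N_{order}^4}.
$$
This restriction contains no parameter of the communication structure, so it can
be tested without observing the network.

Theorem 4 limits what a change of network can achieve. A bound
$\Pb(|D|\ge x)\le Kx^{-\mu}$ with $\mu>3/2$, uniform in the size of the market,
implies a uniform exponential cutoff. At fixed order flow, homogeneous networks
therefore cannot keep the tail below a multiple of $x^{-3}$ while following that
power over a range that grows with the market. An explanation of the cubic law
needs another ingredient, such as unequal agents, dependent links, varying
connectivity or nonlinear price impact.

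The results have limits. Independence of the links is used throughout. Theorem 2
holds for every $a$, but we claim optimality only in terms of $c$ and $\nu$, with
equality approached as $a\to0$. Theorem 4 does not cover order flows that grow
with $N$. Finally, we do not know whether (\ref{dom}) holds for $\beta<\beta_c$,
since the concavity used in Appendix 3 fails there.

\begin{thebibliography}{99}
\bibitem{cb} R. Cont, J.-P. Bouchaud, Herd behavior and aggregate fluctuations in
financial markets, {\it Macroecon. Dyn.} 4 (2000) 170; cond-mat/9712318.
\bibitem{er} P. Erd\H os, A. R\'enyi, On the evolution of random graphs,
{\it Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960) 17.
\bibitem{penna} D. Stauffer, T. J. P. Penna, Crossover in the Cont--Bouchaud
percolation model for market fluctuations, {\it Physica A} 256 (1998) 284.
\bibitem{paluch} R. Paluch, K. Suchecki, J. Ho\l yst, Hierarchical Cont--Bouchaud
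model, arXiv:1502.02015.
\bibitem{sornette} D. Stauffer, D. Sornette, Self-organized percolation model for
stock market fluctuations, {\it Physica A} 271 (1999) 496.
\bibitem{ez} V. Egu\'{\i}luz, M. Zimmermann, Transmission of information and herd
behavior: an application to financial markets, {\it Phys. Rev. Lett.} 85 (2000)
5659.
\bibitem{rt} B. R\'ath, B. T\'oth, Erd\H os--R\'enyi random graphs + forest fires
= self-organized criticality, {\it Electron. J. Probab.} 14 (2009) 1290.
\bibitem{cubic} P. Gopikrishnan, M. Meyer, L. Amaral, H. E. Stanley, Inverse cubic
law for the distribution of stock price variations, {\it Eur. Phys. J. B} 3
(1998) 139.
\bibitem{haggstrom} O. H\"aggstr\"om, Coloring percolation clusters at random,
{\it Stoch. Proc. Appl.} 96 (2001) 213.
\bibitem{garet} O. Garet, Limit theorems for the painting of graphs by clusters,
{\it ESAIM Probab. Stat.} 5 (2001) 105.
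\bibitem{menshikov} M. Menshikov, Coincidence of critical points in percolation
problems, {\it Soviet Math. Dokl.} 33 (1986) 856.
\bibitem{ab} M. Aizenman, D. Barsky, Sharpness of the phase transition in
percolation models, {\it Comm. Math. Phys.} 108 (1987) 489.
\bibitem{dct} H. Duminil-Copin, V. Tassion, A new proof of the sharpness of the
phase transition for Bernoulli percolation and the Ising model, {\it Comm. Math.
Phys.} 343 (2016) 725.
\bibitem{an} M. Aizenman, C. Newman, Tree graph inequalities and critical behavior
in percolation models, {\it J. Stat. Phys.} 36 (1984) 107.
\bibitem{cc} J. Chayes, L. Chayes, The mean field bound for the order parameter of
Bernoulli percolation, in {\it Percolation Theory and Ergodic Theory of Infinite
Particle Systems}, Springer, 1987.
\bibitem{van} H. Vanneuville, Exponential decay of the volume for Bernoulli
percolation: a proof via stochastic comparison, arXiv:2304.12110.
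\bibitem{np} A. Nachmias, Y. Peres, The critical random graph, with martingales,
{\it Israel J. Math.} 176 (2010) 29.
\bibitem{utev} S. Utev, Extremal problems in moment inequalities, {\it Trudy Inst.
Mat.} (Novosibirsk) 5 (1985) 56.
\bibitem{pinelis} I. Pinelis, Exact Rosenthal-type bounds, {\it Ann. Probab.} 43
(2015) 2511.
\bibitem{dwass} M. Dwass, The total progeny in a branching process and a related
random walk, {\it J. Appl. Probab.} 6 (1969) 682.
\end{thebibliography}

\bigskip\noindent
$\bullet$ {\bf Appendix 1: revealing one link}
\medskip

{\it The recursion.} Consider a finite network with all $\chi_i\le\chi$, and a set
$S$ of agents. Let $R$ be the number of agents outside $S$ that are connected to
$S$, and put $y=\E R/\chi$. If no link from $S$ to its complement has positive
probability, then $R=0$ and $y=0$.

Otherwise, choose such a link. Let $p$ be its probability and $j\notin S$ its
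outer endpoint. Setting its probability to zero gives a {\it reduced network}, in
which all mean group sizes are still at most $\chi$. In the reduced network, let
$R_0,y_0$ be the above quantities for $S$, and $R_1,y_1$ those for $S\cup\{j\}$.
Then $R=R_0$ if the link is absent, and $R=1+R_1$ if it is present.

The difference $1+R_1-R_0$ counts the agents connected to $j$ but not to $S$ in
the reduced network. It therefore lies between $0$ and $|C_j|$. Taking
expectations,
\begin{equation}\label{step}
\delta:=y_1+\frac1\chi-y_0\in[0,1],\qquad y=y_0+p\delta .
\end{equation}
Every induction below is on the number of links with positive probability, for
all sets $S$ at once and with $\chi$ fixed.

\medskip
{\it The comparison process.} For $u\ge0$, let $T_t$ be the compound Poisson
process with unit rate and jumps distributed as $B_u$, possibly infinite. Let
$B,B'$ be copies of $B_u$, independent of each other and of $T$. Splitting a tree
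at its root shows that $B$ has the law of $1+T_u$. Hence, for any bounded function
$h$,
\begin{align}
\frac{d}{dt}\E h(T_t)&=\E h(T_t+B)-\E h(T_t)=\E h(1+T_{t+u})-\E h(T_t),\label{d1}\\
\frac{d^2}{dt^2}\E h(T_t)&=\E\big[h(T_t+B+B')-h(T_t+B)-h(T_t+B')+h(T_t)\big].
\label{d2}
\end{align}

\bigskip\noindent
$\bullet$ {\bf Appendix 2: upper bound on group sizes}
\medskip

We prove Theorem 1. Take $u=c$, so that $\E T_t=\chi t$. Let $h$ be bounded,
nondecreasing and concave on $[0,\infty)$, and put
$$
H(t)=\E h(T_t),\qquad G(t)=\E h(1+T_t).
$$
Both functions are concave by (\ref{d2}), and $H'(t)=G(t+c)-H(t)$ by (\ref{d1}).

\medskip
{\it Step 1.} If $y_0,y_1\ge0$ and $\delta=y_1+1/\chi-y_0\in[0,1]$, then
\begin{equation}\label{lemma}
G(y_1)\ge H(y_0)+\delta H'(y_0).
\end{equation}
Indeed, fix $y_0$. Then $y_1$ ranges over $[\max(0,y_0-1/\chi),\,y_0+c]$. The left
side is concave in $y_1$ and the right side is affine, so it suffices to check the
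endpoints.
\begin{itemize}
\item If $y_1=y_0+c$, then $\delta=1$ and there is equality.
\item If $y_1=y_0-1/\chi\ge0$, then $\delta=0$. The increment $T_{y_0}-T_{y_1}$ is
independent of $T_{y_1}$ and has mean $1$. Jensen's inequality gives
$H(y_0)\le G(y_1)$.
\item If $y_1=0$, the right side equals
$(1-\delta)\E h(T_{y_0})+\delta\,\E h(T_{y_0}+B)$. This is the expectation of $h$
under a law with mean $\chi(y_0+\delta)=1$. It is at most $h(1)=G(0)$.
\end{itemize}

{\it Step 2.} In a finite network, $\E h(R)\ge H(y)$ for all such $h$. This is
clear when $R=0$. Otherwise, apply the induction hypothesis to $h$ and to
$h(1+\cdot)$, and then use (\ref{lemma}), the concavity of $H$ and (\ref{step}):
$$
\E h(R)\ge(1-p)H(y_0)+pG(y_1)\ge H(y_0)+p\delta H'(y_0)\ge H(y_0+p\delta)=H(y).
$$

{\it Step 3.} Take $S=\{i\}$, so that $|C_i|=1+R$ and $y=(\chi_i-1)/\chi$. Apply
Step 2 to $h(1+\cdot)$, and then (\ref{lemma}) with $y_0=0$ and $y_1=y$:
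$$
\E h(|C_i|)\ge G(y)\ge\Big(1-\frac{\chi_i}\chi\Big)h(0)+\frac{\chi_i}\chi\,\E h(B_c).
$$
Choose $h(x)=\min(x,m)$ and subtract from the identity
$\E|C_i|=(\chi_i/\chi)\E B_c$. This gives
$$
\E(|C_i|-m)_+\le\frac{\chi_i}{\chi}\,\E(B_c-m)_+ .
$$
The inequality passes to countable networks by monotone convergence along finite
subnetworks. Finally, every convex $f$ with $f(0)=0$ can be written as
$$
f(k)=kf(1)+\sum_{m\ge1}\big[f(m+1)-2f(m)+f(m-1)\big](k-m)_+ ,
$$
and the brackets are nonnegative. Eq.~(\ref{convex}) follows.

\bigskip\noindent
$\bullet$ {\bf Appendix 3: lower bounds on group sizes}
\medskip

We prove Theorem 3. Take $u=r\ge1$ and put $v_k(y)=\Pb(T_{ry}\ge k)$. Then
$v_0=1$, $v_k\le v_{k-1}$ and $v_k(1)=\Pb(B_r>k)$. For $k\ge1$, Eq.~(\ref{d1})
gives
\begin{equation}\label{vk}
v_k(0)=0,\qquad v_k'(y)=r\big[v_{k-1}(y+1)-v_k(y)\big].
\end{equation}
In particular, $v_k'(0)=r\Pb(B_r\ge k)$.

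\medskip
{\it Step 1: each $v_k$ is concave.} The formula for the total progeny of two
ancestors \cite{dwass} gives, for $2\le n<\infty$,
$$
\Pb(B+B'=n)=\frac2n\,e^{-rn}\frac{(rn)^{n-2}}{(n-2)!}
=\frac{2(n-1)}{rn}\,\Pb(B=n)\le2\,\Pb(B=n).
$$
The same bound holds trivially for $n=1$, and by a union bound for $n=\infty$.
Therefore $\Pb(B+B'\ge m)\le2\Pb(B\ge m)$ for every $m\ge1$. Now apply (\ref{d2})
to the indicator of $[k,\infty]$ and condition on $T_t$. The conditional
expectation is zero if $T_t\ge k$. Otherwise it is nonpositive, by the last
inequality with $m=k-T_t$.

\medskip
{\it Step 2: one link.} For $k\ge1$, $y_0\ge0$ and $p,\delta\in[0,1]$,
\begin{equation}\label{link}
(1-p)^rv_k(y_0)+\big(1-(1-p)^r\big)v_{k-1}(y_0+\delta)\ge v_k(y_0+p\delta).
\end{equation}
To see this, let $y\ge0$ and $d\in[0,1]$. Concavity, $v_{k-1}\ge v_k$ and
(\ref{vk}) give
$$
v_{k-1}(y+d)\ge(1-d)v_k(y)+d\,v_{k-1}(y+1)=v_k(y)+\frac dr\,v_k'(y).
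$$
Put $w(p)=v_{k-1}(y_0+\delta)-v_k(y_0+p\delta)$. With $y=y_0+p\delta$ and
$d=(1-p)\delta$, the last inequality reads $rw(p)+(1-p)w'(p)\ge0$. Hence
$(1-p)^{-r}w(p)$ is nondecreasing on $[0,1)$, and $w(p)\ge(1-p)^rw(0)$. This is
(\ref{link}). The case $p=1$ follows by continuity.

\medskip
{\it Step 3: proof of (a).} Put
$$
\epsilon_k=\frac r\chi\sum_{m=1}^k\Pb(B_r\ge m)=\frac r\chi\,\E\min(B_r,k),
\qquad \epsilon_0=0 .
$$
The numbers $y,y_0,y_1$ are always computed under $\Pb_1$. We claim that
\begin{equation}\label{ind}
\Pb_r(R\ge k)\ge v_k(y+1/\chi)-\epsilon_k\qquad\mbox{for all }k\ge0 .
\end{equation}
This is trivial for $k=0$. For $k\ge1$, concavity gives
$$
v_k(y+1/\chi)-v_k(y)\le v_k'(0)/\chi=\epsilon_k-\epsilon_{k-1}.
$$
It is thus enough to show that $\Pb_r(R\ge k)\ge v_k(y)-\epsilon_{k-1}$. This is
clear if $y=0$. Otherwise, the induction hypothesis (\ref{ind}), the monotonicity
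of $v_k$, and Eqs.~(\ref{step}) and (\ref{link}) give
\begin{align*}
\Pb_r(R\ge k)&=(1-p)^r\,\Pb_r(R_0\ge k)+\big(1-(1-p)^r\big)\Pb_r(R_1\ge k-1)\\
&\ge(1-p)^rv_k(y_0)+\big(1-(1-p)^r\big)v_{k-1}(y_0+\delta)-\epsilon_{k-1}\\
&\ge v_k(y)-\epsilon_{k-1}.
\end{align*}
Here the statement carried by the induction is the stronger inequality
$\Pb_r(R\ge k)\ge v_k(y)-\epsilon_{k-1}$ for all $k\ge1$. It is applied directly
to $R_0$, and through its consequence (\ref{ind}) to $R_1$.

For $S=\{i\}$ we have $y+1/\chi=1$, and (\ref{ind}) becomes (\ref{finite}).

\medskip
{\it Step 4: proof of (b).} Let $\beta>\beta_0>\beta_c$, so that $\E|C|=\infty$ at
$\beta_0$. Let finite sets $\Lambda$ increase to $V$, and let $\chi_\Lambda$ be the
largest mean group size in the network restricted to $\Lambda$, at $\beta_0$. By
monotone convergence, $\chi_\Lambda\to\infty$.

Apply (a) in $\Lambda$ with $r=\beta/\beta_0$. A group in $\Lambda$ is contained in
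the corresponding group in $V$, whose size has the same law for every agent. Hence,
at $\beta$,
$$
\Pb(|C|>k)\ge\Pb(B_r>k)-rk/\chi_\Lambda .
$$
Let $\Lambda\uparrow V$ and then $\beta_0\downarrow\beta_c$. This proves
(\ref{dom}) for $\beta>\beta_c$, and $k\to\infty$ gives the bound on $\theta$.

When $\beta_c$ is raised to $\beta$, a group of at most $k$ agents receives no new
link with probability at least $\exp(-k(\beta-\beta_c)\sum_jJ_{ij})$. So
$\Pb(|C|>k)$ is right-continuous at $\beta_c$, and (\ref{dom}) holds there too.

The only property of $\beta_0$ that we used is $\E|C|=\infty$. The argument
therefore also reproves that $\chi<\infty$ below $\beta_c$.

\medskip
{\it Step 5: proof of (c).} Fix $p_0\in(p_c,p)$. The function
$\psi(s)=(1-p)s^{-p_0}+ps^{1-p_0}$ is strictly convex in $\ln s$. It tends to
infinity at $0$, and satisfies $\psi(1)=1$ and $\psi'(1)>0$. It therefore takes the
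value $1$ at a unique $s\in(0,1)$, which tends to $q$ as $p_0\downarrow p_c$. For
this $s$ and $\delta\in[0,1]$, convexity gives $\psi(s^\delta)\le1$, that is,
$1-p+ps^\delta\le s^{p_0\delta}$.

In a finite subgraph, compute $y$ and $\chi=\max_j\chi_j$ with edge probability
$p_0$, and the law of $R$ with edge probability $p$. We claim that
$\Pb(R\le k)\le s^{\,y-k/\chi}$ for all integers $k$. This is clear if $k<0$ or
$y=0$. Otherwise, by induction and (\ref{step}),
$$
\Pb(R\le k)\le(1-p)s^{\,y_0-k/\chi}+ps^{\,y_1-(k-1)/\chi}
=s^{\,y_0-k/\chi}(1-p+ps^\delta)\le s^{\,y-k/\chi}.
$$
For a maximizing agent this reads $\Pb(|C_i|\le k+1)\le s^{1-(k+1)/\chi}$. Let the
subgraph increase as in Step 4, then let $k\to\infty$ and $p_0\downarrow p_c$. We
obtain $1-\theta\le q$.

\medskip
{\it Comparison with Eq.~(\ref{dct}).} Since
$r\theta_r=-\ln(1-\theta_r)<\theta_r/(1-\theta_r)$, we have $\theta_r>1-1/r$. Also
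$\theta_r\sim2(r-1)$ as $r\downarrow1$. For $p_0=p_c$, the minimum of $\psi$ is at
$s_*=p_c(1-p)/(p(1-p_c))$, and $1-s_*$ is the second bound in (\ref{dct}). Hence
$q<s_*$, and a second-order expansion of $\psi$ gives $1-q\sim2(1-s_*)$ as
$p\downarrow p_c$.

\medskip
{\it Optimality.} On the $d$-regular tree with unit weights,
$1-e^{-\beta_c}=1/(d-1)$. At $\beta=r\beta_c$, the binomial offspring laws tend to
Poisson$(r)$ as $d\to\infty$. Thus $\Pb(|C|>k)\to\Pb(B_r>k)$ for every $k$. Since
$\theta_r\le\theta\le\Pb(|C|>k)$, it follows that $\theta\to\theta_r$.

\bigskip\noindent
$\bullet$ {\bf Appendix 4: bounds on the excess demand}
\medskip

We prove Theorems 2 and 4. Write $\Delta_kF(x)=F(x+k)+F(x-k)-2F(x)$.

\medskip
{\it Step 1: two convexity properties.} Suppose that $F''$ is convex. Then
$\Delta_kF$ is convex in $x$, because its second derivative is $\Delta_kF''\ge0$.

Moreover, $\Delta_kF(x)/k$, extended by $0$ at $k=0$, is convex in $k\ge0$. Indeed,
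$Q(s)=F''(x+s)+F''(x-s)$ is even and convex, hence nondecreasing for $s\ge0$.
Taylor's formula gives
$$
\frac{\Delta_kF(x)}k=\int_0^1(1-s)\big[kQ(0)+k\,(Q(sk)-Q(0))\big]\,ds .
$$
The first term in the bracket is linear in $k$. The second is a product of two
nonnegative, nondecreasing convex functions, so it is convex.

\medskip
{\it Step 2: removing agents.} Let $A\subset V$, and let $D^A$ be the demand in the
market restricted to $V\setminus A$. Then $\E h(D^A)\le\E h(D)$ for every convex
$h$.

To see this, fix all the links in $V$. When $A$ is removed, a group of size $W$
leaves groups of sizes $w_1,\dots,w_m$, with $\sum_lw_l\le W$. The sum
$\sum_l\phi_lw_l$ is a convex combination of the numbers $\phi_lW$ and $0$, so
$$
\E h\Big(\sum_l\phi_lw_l\Big)\le\sum_l\frac{w_l}W\,\E h(\phi_lW)
+\Big(1-\sum_l\frac{w_l}W\Big)h(0)\le\E h(\phi W).
$$
The last inequality uses $\E\phi=0$. Given the links, different groups contribute
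independently. We may therefore replace their contributions one at a time, and then
average over the links.

\medskip
{\it Step 3: interpolation.} For $t\in[0,1]$, let $D_t$ be the demand when $a$ is
replaced by $ta$. Let $Y_t$ be an independent variable with the law of
$Z_{c,(1-t)\nu}$. Put
$$
\Psi(t)=\E F(D_t+Y_t),\qquad g_t(k)=\frac1k\,\E\Delta_kF(D_t+Y_t),\quad g_t(0)=0 .
$$
Then $\Psi(0)=\E F(Z_{c,\nu})$ and $\Psi(1)=\E F(D)$. The variable $D_t$ takes
finitely many values, with probabilities polynomial in $t$, and the jumps of $Y_t$
have moments of all orders. So $\Psi$ is differentiable.

Given that a set $A$ is a group, the links inside $V\setminus A$ keep their
original law. Differentiating the decision probabilities of each group, and the
jump rate of $Y_t$, we find
$$
\Psi'(t)=a\sum_A\Pb(A\mbox{ is a group})\,\E\Delta_{|A|}F(D_t^A+Y_t)
-\frac\nu2\,\E g_t(B_c).
$$
By Steps 1 and 2, the expectation in the sum is at most $|A|\,g_t(|A|)$. By Step 1,
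$g_t$ is convex. Theorem 1 and Eq.~(\ref{nu}) now bound the first term by
$$
a\sum_i\E g_t(|C_i|)\le a\sum_i\frac{\chi_i}\chi\,\E g_t(B_c)
=\frac\nu2\,\E g_t(B_c).
$$
Hence $\Psi'\le0$, which proves (\ref{main}).

The variances agree, so $F(x)=x^4$ and (\ref{kZ}) give (\ref{kurt}). Both laws are
symmetric, so the two functions $F(x)=t^4x^4/24\pm\cos tx$ give (\ref{stab}).

\medskip
{\it Step 4: the tail.} The variable $Z=Z_{c,\nu}$ has jumps $j\ne0$ with
intensities $\pi(j)=\nu\Pb(B_c=|j|)/(2|j|)$. Put $\rho(j)=e^{Ij}\pi(j)$. By
(\ref{stirling}), $\rho(j)\le L|j|^{-5/2}$ with $L=\nu/(2c\sqrt{2\pi})$. The total
mass of $\rho$ is therefore at most $3L$.

If $m$ jumps add up to $k\ge1$, one of them is at least $k/m$. Hence the $m$-fold
convolution satisfies $\rho^{*m}(k)\le mL(m/k)^{5/2}(3L)^{m-1}$, and
$$
e^{Ik}\,\Pb(Z=k)\le\sum_{m\ge1}\frac{\rho^{*m}(k)}{m!}
\le k^{-5/2}\sum_{m\ge1}\frac{m^{7/2}(3L)^m}{m!}.
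$$
Apply (\ref{main}) to $F(z)=(z-x+1)_+^3$. This gives
$$
\Pb(D\ge x)\le\E F(D)\le\sum_{l\ge0}(l+1)^3\,\Pb(Z=x+l).
$$
The last two displays and the symmetry of $D$ prove (\ref{tail}).

\medskip
{\it Step 5: optimality.} Take $p_{ij}=c/N$ with $0<c<1$, and fix $N_{order}$.
Counting paths gives $\chi_i\le1/(1-c)$, and we take this number as $\chi$. The
fraction of agents in groups of size $k$ tends in probability to $\Pb(B_c=k)$
\cite{er}. By Fatou's lemma, $\chi_i\to\chi$, $\nu\to N_{order}$, and
(\ref{convex}) becomes an equality in the limit.

Given the links, the characteristic function of $D$ is
$$
\prod_\alpha\big(1-2a(1-\cos tW_\alpha)\big)
=\exp\Big(-\frac{N_{order}}N\sum_i\frac{1-\cos t|C_i|}{|C_i|}+O(1/N)\Big).
$$
So $D$ tends in law to $Z_{c,N_{order}}$, as found in \cite{cb}. The uniform bound
(\ref{tail}) gives the convergence of $\E F(D)$, so (\ref{main}) and (\ref{kurt})
become equalities. Finally, $\Pb(Z=x)\ge e^{-\nu}\pi(x)$, which has the order of
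(\ref{tail}) by (\ref{stirling}).

\medskip
{\it Step 6: proof of Theorem 4.} Here $\nu=2aN$. Let $m(x)$ be the number of groups
of size at least $x$. For $x\ge\nu$ we have $2a\,m(x)\le2aN/x\le1$. Given the links,
at least one of these groups is active with probability
$$
1-(1-2a)^{m(x)}\ge1-e^{-2am(x)}\ge a\,m(x).
$$
If one is active, at least one of its two equally likely signs gives $|D|\ge x$,
whatever the other groups do. Thus $\Pb(|D|\ge x)\ge\frac a2\,\E m(x)$ for
$x\ge\nu$. Integrating against $\frac32x^{1/2}dx$ gives
$$
\E|D|^{3/2}\ge\frac a2\,\E\sum_\alpha\big(W_\alpha^{3/2}-\nu^{3/2}\big)_+
\ge\frac a2\sum_i\big(\E|C_i|^{1/2}-\nu^{1/2}\big).
$$
For $\chi=1$, Eq.~(\ref{moment}) is trivial. For $\chi>1$, Theorem 1 with
$f(k)=-\sqrt k$ and Eq.~(\ref{stirling}) give
$$
\E|C_i|^{1/2}\ge\E B_c^{1/2}\ge\frac1e\sum_{k\ge1}\frac{e^{-Ik}}k
=-\frac1e\ln(1-ce^{1-c})\ge\frac2e\ln\chi ,
$$
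because $1-ce^{1-c}\le1-c(2-c)=\chi^{-2}$. This proves (\ref{moment}).

If $\E|D|^{3/2}$ is bounded over the family, (\ref{moment}) bounds all mean group
sizes by a single number $\chi_0>1$. Apply (\ref{tail}) with $\chi_0$ in place of
$\chi$. Since $\nu\le N_{order}$ and $K$ increases with $\nu$, the resulting
exponential bound is uniform over the family.

\end{document}
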